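\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\bsig}{\bm{\sigma}}

\title{On Random Simplex Picking\\
Without the Blaschke--Petkantschin Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beck's canonical section integral expresses the $k$-th moment of the volume of
a random simplex in a convex body through the $(k+1)$-st moments in the
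hyperplane sections of the body. Its original proof rests on the
Blaschke--Petkantschin formula and on the uniqueness of the invariant measure on
hyperplanes. We prove it, in every dimension and for all real $k>-1$, by
Tonelli's theorem and two substitutions. The first is linear and replaces the
heights of $d$ vertices by the slope and intercept of the hyperplane through
them. The second passes to the Cartesian parametrisation and has a triangular
Jacobian matrix. No result of integral geometry is used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions}
Let $d\ge1$ and let $K_d\subset\R^d$ be a compact convex set of volume
$V=\vol_d K_d>0$. For points $\bx_0,\ldots,\bx_d$, put
$\Delta_d=\vol_d\conv(\bx_0,\ldots,\bx_d)$. If the points are independent and
uniform in $K_d$, the \emph{volumetric moments} of $K_d$ are
\begin{equation}\label{Eq:Def}
 v_d^{(k)}(K_d)=\frac{\mathbb{E}\,\Delta_d^k}{V^k}
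 =\frac{1}{V^{d+k+1}}\int_{K_d^{d+1}}\Delta_d^k\,\dd\bx_0\cdots\dd\bx_d .
\end{equation}
The same definition applies to a convex body inside a hyperplane, with $d-1$ in
place of $d$. An affine bijection multiplies all volumes by one factor, so it
leaves these moments unchanged. In dimension zero, a point has volume $1$ and
all its moments equal $1$.

The \emph{Cartesian parametrisation} assigns to $\bet\in\R^d\setminus\{0\}$ the
hyperplane $\bsig=\{\bx:\bet^\top\bx=1\}$. The \emph{polar set} of $K_d$ is
\[
 K_d^\circ=\{\bet\in\R^d:\bet^\top\bx\le1\text{ for all }\bx\in K_d\}.
\]
The origin need not belong to $K_d$.

\subsection{Known results}

\subsubsection{Volumetric moments}
For even $k$, the integrand in Equation \eqref{Eq:Def} is a polynomial. Odd
moments are much harder. The ball was treated by Kingman \cite{kingman} and
Miles \cite{miles}. The first moment in a tetrahedron was found by Buchta and
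Reitzner \cite{buchta}, using a formula of Efron \cite{efron}, and by Mannion
\cite{mannion}. The first moment in a cube is due to Zinani \cite{zinani}.

Beck \cite{beck} reduced the odd moments of a body to the even moments of its
sections by means of his \emph{canonical section integral} (Theorem
\ref{Thm:Canon} below). From it he obtained exact values for several polytopes
in dimensions three to six. For a $4$-simplex $T_4$, for instance,
\[
 v_4^{(1)}(T_4)=\frac{97}{27000}-\frac{2173\,\pi^2}{52026975}.
\]

\subsubsection{Integration over sections}
The only earlier proof of Theorem \ref{Thm:Canon} that we know of is the one in
\cite{beck}. It has three ingredients.
\begin{itemize}
\item The affine Blaschke--Petkantschin formula, with its constant. This is
quoted from Rubin \cite{rubin}, who derives a linear version from the polar
decomposition of matrices and invariant integration over Stiefel and Grassmann
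manifolds, and then passes to the affine version.
\item The density of the invariant measure on hyperplanes with respect to
$\dd\bet$. This is found by computing the Jacobian of a rigid motion acting on
$\bet$, invoking the uniqueness of the invariant measure, and fixing the
constant on the unit ball.
\item Base-height splitting of the volume of the simplex.
\end{itemize}
For other proofs of Blaschke--Petkantschin formulae, see
\cite{miles,schneider,forrester,sharifitabar}.

The argument closest to ours is Christ's proof \cite[Section~2]{christ} of an
identity of Drury \cite{drury} for the Radon transform. Christ writes
hyperplanes as graphs and uses the linear map \eqref{Eq:Lin} below, together with
its determinant. There the map appears inside a limit over thin slabs, for
products of continuous functions (his Lemma~2.8). A separate Jacobian
computation then leads back to the invariant measure (his Lemma~2.2). The idea
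of using this map is therefore not ours. A projective substitution like
\eqref{Eq:Eta} also occurs in \cite{christ}, for a different purpose.

\subsection{New results}

\subsubsection{Main theorem (Canonical section integral)}
We give a short, self-contained proof of the following statement, which is
Theorem~1 of \cite{beck}.

\begin{theorem}[Beck]\label{Thm:Canon}
For every convex body $K_d\subset\R^d$ and every real $k>-1$,
\begin{equation}\label{Eq:Canon}
 v_d^{(k)}(K_d)=\frac{(d-1)!}{d^k}\int_{\R^d\setminus K_d^\circ}
 v_{d-1}^{(k+1)}(\bsig\cap K_d)\,\zeta_d^{d+k+1}(\bsig)\,
 \iota_d^{(k)}(\bsig)\,\dd\bet,
\end{equation}
where $\bsig=\{\bx:\bet^\top\bx=1\}$ and
\[
 \zeta_d(\bsig)=\frac{\vol_{d-1}(\bsig\cap K_d)}{\|\bet\|\vol_d K_d},
 \qquad
 \iota_d^{(k)}(\bsig)=\int_{K_d}|\bet^\top\bx-1|^k\,\dd\bx .
\]
\end{theorem}
The integrand is read as $0$ whenever the section has zero $(d-1)$-volume.

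\subsubsection{Method}
We measure the height of the simplex vertically, and we measure its base after
projection to a fixed coordinate hyperplane. The projected base is then also the
Jacobian of the linear map \eqref{Eq:Lin}, so this one substitution produces the
section integral. What remains is to rename the hyperplanes. Of the three
ingredients listed above, only base-height splitting is kept.

\section{Preliminaries}

\subsection{Slope and intercept}
We write the points of $\R^d$ as $\bx=(\bu,z)$ with $\bu\in\R^{d-1}$ and
$z\in\R$. For $\bx_i=(\bu_i,z_i)$, the symbol $\Delta_{d-1}$ always denotes the
volume of the \emph{projected} base,
\begin{equation}\label{Eq:Base}
 \Delta_{d-1}=\vol_{d-1}\conv(\bu_1,\ldots,\bu_d)
 =\frac{1}{(d-1)!}\left|\det
 \begin{pmatrix}\bu_1&\cdots&\bu_d\\1&\cdots&1\end{pmatrix}\right| .
\end{equation}
The determinant is a nonzero polynomial, so $\Delta_{d-1}>0$ almost everywhere.

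\begin{definition}
For a \emph{slope} $\ba\in\R^{d-1}$ and an \emph{intercept} $b\in\R$, let
\[
 h(\bx)=z-\ba^\top\bu-b
\]
be the vertical height of $\bx$ above the hyperplane $z=\ba^\top\bu+b$. We put
\[
 L=\{\bu\in\R^{d-1}:(\bu,\ba^\top\bu+b)\in K_d\},
 \qquad J=\int_{K_d}|h(\bx)|^k\,\dd\bx .
\]
Both $L$ and $J$ depend on $(\ba,b)$. The set $L$ is the projection of the
section of $K_d$ by this hyperplane.
\end{definition}

\section{Canonical section integral}

\subsection{Proof of the main theorem}
All integrands below are nonnegative Borel functions, so Tonelli's theorem
permits any order of integration. For $d=1$, the variables $\bu$ and $\ba$ are
simply absent.

\begin{proof}[Proof of Theorem \ref{Thm:Canon}]
\emph{Step 1: from heights to slope and intercept.}
In the integral \eqref{Eq:Def}, fix $\bx_0$ and $\bu_1,\ldots,\bu_d$ with
$\Delta_{d-1}>0$, and substitute
\begin{equation}\label{Eq:Lin}
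 z_i=\ba^\top\bu_i+b,\qquad i=1,\ldots,d .
\end{equation}
By Equation \eqref{Eq:Base}, this is a linear bijection
$(\ba,b)\mapsto(z_1,\ldots,z_d)$ of $\R^d$, and
\[
 \dd z_1\cdots\dd z_d=(d-1)!\,\Delta_{d-1}\,\dd\ba\,\dd b .
\]
For $i\ge1$, the condition $\bx_i\in K_d$ becomes $\bu_i\in L$. The shear
$(\bu,z)\mapsto(\bu,h(\bx))$ preserves volume and sends $\bx_i$ to $(\bu_i,0)$
for $i\ge1$. Base times height therefore gives
\[
 \Delta_d=\tfrac1d\,\Delta_{d-1}\,|h(\bx_0)| .
\]
Integrating over $(\ba,b)$ last, we obtain
\[
 V^{d+k+1}\,v_d^{(k)}(K_d)=\frac{(d-1)!}{d^k}\int_{\R^d}
 \left(\int_{L^d}\Delta_{d-1}^{k+1}\,\dd\bu_1\cdots\dd\bu_d\right)
 J\,\dd\ba\,\dd b .
\]
By the definition \eqref{Eq:Def} in dimension $d-1$, the inner integral equals
$(\vol_{d-1}L)^{d+k+1}\,v_{d-1}^{(k+1)}(L)$. Hence
\begin{equation}\label{Eq:Slope}
 v_d^{(k)}(K_d)=\frac{(d-1)!}{d^k}\int_{\R^d}v_{d-1}^{(k+1)}(L)
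 \left(\frac{\vol_{d-1}L}{V}\right)^{d+k+1}J\,\dd\ba\,\dd b .
\end{equation}

\emph{Step 2: from slope and intercept to $\bet$.}
For $b\ne0$, put
\begin{equation}\label{Eq:Eta}
 \bet=\left(-\frac{\ba}{b},\,\frac1b\right),
 \qquad\text{so that}\qquad \bet^\top\bx-1=\frac{h(\bx)}{b}.
\end{equation}
This is a diffeomorphism from $\{b\ne0\}$ onto $\{\eta_d\ne0\}$, and both sets
have null complement. Its Jacobian matrix is triangular with diagonal
$(-1/b,\ldots,-1/b,-1/b^2)$. The section $\bsig\cap K_d$ is the image of $L$
under the affine map $\bu\mapsto(\bu,\ba^\top\bu+b)$, which multiplies
$(d-1)$-volumes by $\sqrt{1+\|\ba\|^2}=|b|\,\|\bet\|$. Consequently
$v_{d-1}^{(k+1)}(\bsig\cap K_d)=v_{d-1}^{(k+1)}(L)$ and
\[
 \zeta_d(\bsig)=|b|\,\frac{\vol_{d-1}L}{V},\qquad
 \iota_d^{(k)}(\bsig)=|b|^{-k}J,\qquad
 \dd\bet=|b|^{-d-1}\,\dd\ba\,\dd b .
\]
In the product $\zeta_d^{d+k+1}\,\iota_d^{(k)}\,\dd\bet$ the powers of $|b|$
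cancel. Thus \eqref{Eq:Slope} is exactly \eqref{Eq:Canon} with the integral
taken over all of $\R^d$.

Finally, $K_d^\circ$ contributes nothing. It is convex, so its boundary is a
null set. If $\bet$ is in its interior, then $(1+\varepsilon)\bet\in K_d^\circ$
for some $\varepsilon>0$, so $\bet^\top\bx<1$ on $K_d$ and the section is empty.
\end{proof}

\subsection{Remarks and an example}

\begin{remark}[Finiteness]
The proof gives an equality in $[0,\infty]$, and both sides are in fact finite.
Let $K_d$ lie in the ball of radius $R$ about the origin, and let $C$ be the
volume of a $(d-1)$-ball of radius $R$. If $\bsig$ meets $K_d$, then
$\|\bet\|\ge1/R$, and slicing parallel to $\bsig$ gives
\[
 \zeta_d(\bsig)\le\frac{C}{V\|\bet\|},\qquad
 \iota_d^{(k)}(\bsig)\le C\,\|\bet\|^k\int_{-2R}^{2R}|t|^k\,\dd t .
\]
Since $k>-1$, the last integral is finite and
$v_{d-1}^{(k+1)}(\bsig\cap K_d)\le1$. The integrand of \eqref{Eq:Canon} is
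therefore at most a constant times $\|\bet\|^{-d-1}$, which is integrable over
$\|\bet\|\ge1/R$.
\end{remark}

\begin{remark}[Configurations]
The computations for polytopes in \cite{beck} split \eqref{Eq:Canon} according
to which vertices the hyperplane separates. Our proof gives each piece as well.
Let $g\ge0$ be a Borel function of the hyperplane through
$\bx_1,\ldots,\bx_d$. After the substitution \eqref{Eq:Lin}, it depends on
$(\ba,b)$ alone, so it passes through both steps unchanged. Hence
$V^{-k}\,\mathbb{E}[g\,\Delta_d^k]$ equals the right-hand side of
\eqref{Eq:Canon} with the extra factor $g(\bsig)$ in the integrand. Now take for
$g$ the indicator of a configuration.
\end{remark}

\begin{example}
We check the constant for $d=2$ and $k=0$. Here $J=V$ and $v_1^{(1)}(L)=1/3$,
so Equation \eqref{Eq:Slope} reads
\[
 \int_{\R^2}(\vol_1L)^3\,\dd a\,\dd b=3V^2 .
\]
This is Crofton's formula for the third power of the chord length, written in
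slope and intercept. For the unit square and fixed $a\neq0$, the graph of
$b\mapsto\vol_1L$ is a trapezoid. Integrating its cube gives $1-|a|/2$ when
$|a|\le1$ and $(|a|-\tfrac12)/|a|^3$ when $|a|>1$. Integration over $a$ then
gives $\tfrac32+\tfrac32=3$, as required.
\end{example}

\section{Final remarks}
The invariant measure on hyperplanes appears on neither side of
\eqref{Eq:Canon}. The proof in \cite{beck} introduces it through the
Blaschke--Petkantschin formula and then removes it again, and the surface areas
of spheres brought in by these two steps cancel. Going through slope and
intercept avoids both steps and shows where each factor comes from. The constant
$d^{-k}$ comes from base times height. The constant $(d-1)!$ and the shift from
$k$ to $k+1$ come from the determinant of \eqref{Eq:Lin}.

We have not revisited the closed-form evaluations in \cite{beck}, which require
computer algebra once the section integral is available. Equation
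\eqref{Eq:Slope} contains no Euclidean norms and singles out no origin, and it
may be a convenient starting point for further computations of that kind.

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{beck} D.~Beck, \emph{On random simplex picking beyond the Blashke
problem}, arXiv:2412.07952 (2024).

\bibitem{buchta} C.~Buchta and M.~Reitzner, \emph{What is the expected volume
of a tetrahedron whose vertices are chosen at random from a given
tetrahedron?}, Anz. \"Osterreich. Akad. Wiss. Math.-Natur. Kl. \textbf{129}
(1992), 63--68.

\bibitem{christ} M.~Christ, \emph{Extremizers of a Radon transform inequality},
arXiv:1106.0719 (2011).

\bibitem{drury} S.~W.~Drury, \emph{Generalizations of Riesz potentials and
$L^p$ estimates for certain $k$-plane transforms}, Illinois J. Math.
\textbf{28} (1984), 495--512.

\bibitem{efron} B.~Efron, \emph{The convex hull of a random set of points},
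Biometrika \textbf{52} (1965), 331--343.

\bibitem{forrester} P.~J.~Forrester, \emph{Matrix polar decomposition and
generalisations of the Blaschke--Petkantschin formula in integral geometry},
arXiv:1701.04505 (2017).

\bibitem{kingman} J.~F.~C.~Kingman, \emph{Random secants of a convex body},
J. Appl. Probab. \textbf{6} (1969), 660--672.

\bibitem{mannion} D.~Mannion, \emph{The volume of a tetrahedron whose vertices
are chosen at random in the interior of a parent tetrahedron}, Adv. Appl.
Probab. \textbf{26} (1994), 577--596.

\bibitem{miles} R.~E.~Miles, \emph{Isotropic random simplices}, Adv. Appl.
Probab. \textbf{3} (1971), 353--382.

\bibitem{rubin} B.~Rubin, \emph{On the Blaschke--Petkantschin formula and
Drury's identity}, arXiv:1801.09113 (2018).

\bibitem{schneider} R.~Schneider and W.~Weil, \emph{Stochastic and Integral
Geometry}, Springer, Berlin, 2008, Section~7.2.

\bibitem{sharifitabar} M.~Sharifitabar, \emph{Derivation of a formula of
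Blaschke and Petkantschin using probabilistic ideas}, arXiv:2002.08779 (2020).

\bibitem{zinani} A.~Zinani, \emph{The expected volume of a tetrahedron whose
vertices are chosen at random in the interior of a cube}, Monatsh. Math.
\textbf{139} (2003), 341--348.

\end{thebibliography}
\end{document}
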